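# Diversity-Fair Online Selection with One Random Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recruiter sees candidates one at a time, may accept at most $K$ of them, and knows in advance how many candidates carry each of $d$ attributes. The goal is to maximize the smallest expected utility of an attribute. Hu, Li, and Wu (2025) proved that a competitive ratio of $1/[4(2+\sqrt2)\sqrt d]$ is attainable and that the order $1/\sqrt d$ is optimal. We give a short, self-contained proof of their guarantee, with the better ratio $1/(4\sqrt d)$. The policy draws one threshold uniformly at random and runs a greedy rule and a protection rule, neither of which has a budget. The analysis consists of two telescoping arguments and one integral. The same proof gives $1/(4\sqrt{d\kappa})$ when positive attribute values lie within a factor $\kappa$ of each other. For the generalized mean with exponent $-q<0$, it gives the optimal order $d^{-q/(2q+1)}$ with no logarithmic loss, which answers a question of Hu, Li, and Wu.

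## 1. Introduction

A recruiter filling a survey panel often has to answer each applicant on the spot. The panel should represent many overlapping groups, and seats are limited. The recruiter may know the size of each group in the applicant pool without knowing how the groups intersect or who will apply next.

Hu, Li, and Wu (2025), henceforth HLW, formalized this problem under adversarial arrivals. Their main result (Theorem 2) is that the group sizes suffice to secure a $1/[4(2+\sqrt2)\sqrt d]$ fraction of the offline max-min value. Their policy runs $O(\log d)$ agents in parallel, one for each guess of the optimum, and gives each agent two budgets. The analysis has three cases, according to which budgets run out. We ask: *how much of this structure does the theorem need?*

### Results

One run with one random threshold is enough. Table 1 compares the guarantees. The model, the information, and the benchmark are those of HLW.

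**Table 1. Guaranteed competitive ratios.**

| Objective | HLW | This paper |
|---|---|---|
| Max-min, binary attributes | $1/[4(2+\sqrt2)\sqrt d]$ | $1/(4\sqrt d)$ (Theorem 1) |
| Max-min, nonbinary attributes | $1/[4(2+\sqrt2)\sqrt{d\kappa}]$ | $1/(4\sqrt{d\kappa})$ (Theorem 2) |
| Generalized mean, exponent $-q<0$ | $\Omega_q(d^{-q/(2q+1)})/\mathrm{polylog}(d)$ | $\Omega_q(d^{-q/(2q+1)})$ (Theorem 3) |

Theorem 1 concerns a simplified policy. Its two lemmas also prove HLW's bound for their original policy (Appendix A).

### Technical contributions

We keep HLW's two allocation rules, controlled greedy and minimalist protection. The simplification comes from three changes.

First, we remove the budgets from the rules. The rules then always meet their quotas, and it remains only to bound what they spend. This eliminates the case analysis.

Second, we write protection in closed form, as the increments of a monotone sequence. Its cost and its effect both follow by telescoping, which replaces two inductions.

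Third, we draw the threshold uniformly from $(0,\sqrt d]$ and make the quotas proportional to it. Every threshold below a critical value fits within the capacity, and we add up the utility from all of them. No grid of guesses, parallel agents, or rule for merging decisions is needed.

**Organization of the paper.** Section 2 discusses earlier work, and Section 3 sets up the model. Section 4 proves the max-min guarantee. Section 5, which is not needed for that proof, treats negative means. Section 6 concludes.

## 2. Literature Review

**Fair online allocation with advice.** The closest work is HLW, and we know of no other proof of their theorem. The inequalities in our Lemma 1 correspond to estimates inside their Lemmas 4 and 5. Their agents' budgets are proportional to geometrically spaced thresholds, which can be read as a discretization of our uniform distribution, although their analysis credits only one agent. Advice about total utilities was used earlier by Banerjee et al. (2022) for public goods and by Barman et al. (2022) for private goods.

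**Covering with arriving sets.** Emek and Rosén (2014) obtained a square-root approximation for set cover in one streaming pass. Chakrabarti and Wirth (2016) gave a simple algorithm for this task, which takes each set that covers many new elements and afterwards patches the uncovered elements. Our spending bound is a fractional form of their analysis. Fraigniaud et al. (2016) studied online covering with irrevocable choices and penalties for uncovered elements, a viewpoint we use in Section 5.

**Randomization and rounding.** Choosing an unknown scale at random is a standard device, often called "classify and randomly select" (Awerbuch et al. 1994). Our rounding is the systematic sampling of Madow (1949). It suffices because only marginal probabilities matter.

## 3. Model and Preliminaries

### 3.1. Problem Formulation

An oblivious adversary fixes profiles $\mathbf t_1,\dots,\mathbf t_n\in\{0,1\}^d$. The policy initially knows $d$, a positive integer capacity $K$, coefficients $c_k>0$, and the totals $S_k=\sum_i t_{ik}$. It does not know $n$. It sees the profiles in order and irrevocably accepts or rejects each candidate. The accepted set $\mathcal A$ must satisfy $|\mathcal A|\le K$ in every realization.

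For $\mathbf x\in[0,1]^n$, write $|\mathbf x|=\sum_i x_i$ and $\phi_k(\mathbf x)=\sum_i t_{ik}x_i$. Call $\mathbf x$ *feasible* if $|\mathbf x|\le K$. The policy's value and the benchmark are

$$
\mathrm{ALG}=\min_k c_k\,\mathbb E\Big[\sum_{i\in\mathcal A}t_{ik}\Big],
\qquad
\mathrm{OPT}=\max_{\mathbf x\text{ feasible}}\ \min_k c_k\phi_k(\mathbf x).
$$

No randomized offline policy exceeds $\mathrm{OPT}$, since its acceptance probabilities form a feasible vector. Let $\mathbf x^*$ attain $\mathrm{OPT}$. We assume that every $S_k$ is positive, as otherwise $\mathrm{OPT}=0$.

### 3.2. The Value and Limits of Marginal Information

From the totals, the policy can compute $m_k=\min\{S_k,K\}$ and $V=\min_k c_km_k$. Then

$$
V/d\le \mathrm{OPT}\le V. \tag{1}
$$

The upper bound holds because $\phi_k(\mathbf x)\le m_k$ for feasible $\mathbf x$. For the lower bound, take for each $k$ the indicator vector of $m_k$ candidates with attribute $k$, and average these $d$ vectors.

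HLW also showed that no policy has a competitive ratio better than $O(1/\sqrt d)$. Appendix B recalls their short argument.

### 3.3. Reduction to an Online Fractional Algorithm

Suppose that numbers $x_i\in[0,1]$ are produced online, and let $X_i=x_1+\dots+x_i$, with $X_0=0$. *Systematic sampling* draws an independent uniform $\xi\in[0,1)$ and accepts candidate $i$ if $[X_{i-1},X_i)$ contains one of the points $\xi,\xi+1,\dots,\xi+K-1$.

The intervals are disjoint, so at most $K$ candidates are accepted, even if $\mathbf x$ is infeasible. If $\mathbf x$ is feasible, the $i$th interval lies in $[0,K)$ and has length $x_i\le1$, so candidate $i$ is accepted with probability exactly $x_i$.

## 4. Max-Min Fairness with Marginal Information

### 4.1. Online Fractional Algorithm

Before the first arrival, draw a threshold $\rho$ uniformly from $(0,\sqrt d]$. Set the target and the quotas to

$$
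\theta=\frac{\rho V}{2d},\qquad b_k=\frac{\theta}{c_k}. \tag{2}
$$

Since $V\le c_km_k$, we have

$$
b_k\le S_k\qquad\text{and}\qquad \sum_k b_k\le \rho K/2. \tag{3}
$$

Define the *shortfall* of a vector $\mathbf v\in[0,1]^n$ by

$$
F(\mathbf v)=\sum_k f_k(\phi_k(\mathbf v)),\qquad f_k(s)=(b_k-s)^+ .
$$

When candidate $i$ arrives, perform three steps.

1. **Greedy.** Let $y_i$ be the largest minimizer over $s\in[0,1]$ of
$$
\rho s+F(y_1,\dots,y_{i-1},s,0,\dots,0).
$$

2. **Protection.** With $\sigma_{0k}=0$, set
$$
\sigma_{ik}=\Big(b_k-S_k+\sum_{j\le i}t_{jk}(1-y_j)\Big)^+,
\qquad z_{ik}=\sigma_{ik}-\sigma_{i-1,k},
$$
and let $x_i=\min\{1,\ y_i+\sum_k z_{ik}\}$.

3. **Rounding.** Pass $x_i$ to systematic sampling.

In words, greedy raises $y_i$ while the candidate helps at least $\rho$ dimensions that are below quota. The number $\sigma_{ik}$ is the part of quota $k$ that greedy would miss even if it took every later candidate in full. Protection pays for this part as it appears. Both steps use only the totals and the profiles seen so far.

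### 4.2. Performance Analysis

#### 4.2.1. Technical lemmas

The first lemma uses only that each $f_k$ is continuous, nonnegative, nonincreasing, and convex on $[0,S_k]$. The second uses only that $b_k\le S_k$ and that every nonzero $t_{ik}$ is at least $1$.

**Lemma 1 (Greedy).** *For every $\mathbf w\in[0,1]^n$,*

$$
|\mathbf y|\le F(\mathbf 0)/\rho
\qquad\text{and}\qquad
F(\mathbf y)\le F(\mathbf w)+\rho|\mathbf w|.
$$

*Proof.* Let $\mathbf y^i=(y_1,\dots,y_i,0,\dots,0)$. Comparing the minimizer $y_i$ with $s=0$ gives $\rho y_i\le F(\mathbf y^{i-1})-F(\mathbf y^i)$. Summing over $i$ proves the first inequality.

Let $\delta_i=(w_i-y_i)^+$. Comparing $y_i$ with $s=y_i+\delta_i$ shows that adding $\delta_i$ to coordinate $i$ of $\mathbf y^i$ lowers $F$ by at most $\rho\delta_i$. This remains true after other coordinates have been increased, because $f_k(a)-f_k(a+t_{ik}\delta_i)$ is nonincreasing in $a$ by convexity. Adding $\delta_1,\dots,\delta_n$ to $\mathbf y$ one at a time therefore gives

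$$
F(\mathbf y)\le F(\mathbf y+\boldsymbol\delta)+\rho|\boldsymbol\delta|\le F(\mathbf w)+\rho|\mathbf w|,
$$

where the last step uses $\boldsymbol\delta\le\mathbf w\le\mathbf y+\boldsymbol\delta$. ∎

**Lemma 2 (Protection).** *For every $k$, $\phi_k(\mathbf x)\ge\max\{\phi_k(\mathbf y),b_k\}$. Moreover,*

$$
|\mathbf x|\le|\mathbf y|+\sum_k\big(b_k-\phi_k(\mathbf y)\big)^+ .
$$

*Proof.* Since $b_k\le S_k$, the formula for $\sigma_{ik}$ is also valid at $i=0$. Hence

$$
0\le z_{ik}\le t_{ik}(1-y_i)
\qquad\text{and}\qquad
\sum_i z_{ik}=\sigma_{nk}=\big(b_k-\phi_k(\mathbf y)\big)^+ .
$$

As $t_{ik}$ is zero or at least $1$, it follows that

$$
t_{ik}(x_i-y_i)\ge t_{ik}\min\{1-y_i,\ z_{ik}\}\ge z_{ik}.
$$

Summing over $i$ proves the first claim. Summing $x_i\le y_i+\sum_k z_{ik}$ over $i$ proves the second. ∎

#### 4.2.2. Main result

**Theorem 1.** *On every instance, the policy of Section 4.1 accepts at most $K$ candidates and satisfies*

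$$
\mathrm{ALG}\ge\frac{\mathrm{OPT}}{4\sqrt d}.
$$

*Proof.* Systematic sampling enforces the capacity. Put

$$
\rho_*=\sqrt{d\,\mathrm{OPT}/V},\qquad \mathbf w=\frac{\mathbf x^*}{2\rho_*}.
$$

By (1), $1\le\rho_*\le\sqrt d$. In particular, $\mathbf w\in[0,1]^n$.

Suppose that $\rho\le\rho_*$. For every $k$,

$$
c_k\phi_k(\mathbf w)\ge\frac{\mathrm{OPT}}{2\rho_*}=\frac{\rho_*V}{2d}\ge\theta,
$$

so $F(\mathbf w)=0$. Lemma 2, Lemma 1, and (3) give

$$
|\mathbf x|\le|\mathbf y|+F(\mathbf y)\le\frac{F(\mathbf 0)}{\rho}+\rho|\mathbf w|\le\frac K2+\frac K2=K.
$$

Thus, conditional on such a $\rho$, each candidate $i$ is accepted with probability $x_i$. By Lemma 2, every dimension then has expected utility at least $c_kb_k=\theta$. Averaging over $\rho$ yields

$$
\mathrm{ALG}\ge\frac1{\sqrt d}\int_0^{\rho_*}\frac{\rho V}{2d}\,\mathrm d\rho
=\frac{\rho_*^2V}{4d\sqrt d}=\frac{\mathrm{OPT}}{4\sqrt d}. \qquad ∎
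$$

### 4.3. Extension to Nonbinary Attributes

Now let $t_{ik}\in\{0\}\cup[\ell,u]$ for known $0<\ell\le u$, and put $\kappa=u/\ell$. The advice is still $S_k=\sum_i t_{ik}$.

**Theorem 2.** *With nonbinary attributes, there is a policy with $\mathrm{ALG}\ge\mathrm{OPT}/(4\sqrt{d\kappa})$.*

*Proof.* Rescale so that $\ell=1$. Put $D=d\kappa$, $m_k=\min\{S_k,\kappa K\}$, and $V=\min_k c_km_k$. Every feasible vector has $\phi_k\le m_k$. Taking $K$ candidates with $t_{ik}>0$, or all of them if there are fewer, gives $\phi_k\ge\min\{S_k,K\}\ge m_k/\kappa$. Averaging over $k$ shows that $V/D\le\mathrm{OPT}\le V$.

Run the policy with $\rho$ uniform on $(0,\sqrt D]$ and $\theta=\rho V/(2D)$. Then $b_k\le\rho m_k/(2D)$, so (3) still holds. Both lemmas apply, and the proof of Theorem 1 goes through with $D$ in place of $d$. ∎

## 5. Extension to Generalized-Mean Objectives

We return to binary attributes and fix $q>0$. In the definitions of $\mathrm{ALG}$, $\mathrm{OPT}$, and $V$, replace the minimum over dimensions by

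$$
M(\mathbf u)=\Big(\frac1d\sum_k u_k^{-q}\Big)^{-1/q},
$$

with $M(\mathbf u)=0$ if some $u_k=0$. Write $U(\mathbf x)=(c_k\phi_k(\mathbf x))_k$. The mean $M$ is monotone and homogeneous, so (1) holds with the same proof. It is also concave on $[0,\infty)^d$, by Minkowski's inequality for exponents below one (Hardy et al. 1952, §2.11).

### 5.1. The Policy

Let $\beta=q/(2q+1)$, so that $1/\beta=2+1/q$. Draw $\rho$ uniformly from $(0,d^\beta]$, and set

$$
\theta=\frac{\rho^{1+1/q}\,V}{4d},
\qquad
h_k(s)=\frac K{4d}\Big(\frac\theta{c_ks}\Big)^q .
$$

We regard $h_k(s)$ as a penalty for giving dimension $k$ coverage $s$. The total penalty is

$$
H(\mathbf x)=\sum_k h_k(\phi_k(\mathbf x))=\frac K4\Big(\frac{\theta}{M(U(\mathbf x))}\Big)^q. \tag{4}
$$

Let the quota $b_k$ minimize $s+h_k(s)$ over $(0,S_k]$, and define

$$
f_k(s)=(b_k-s)^++h_k(\max\{s,b_k\}),\qquad 0\le s\le S_k .
$$

Run the three steps of Section 4.1 with these $b_k$ and $f_k$.

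Each $f_k$ is continuous, nonnegative, and nonincreasing. It is also convex: it is affine if $b_k=S_k$, and otherwise its two pieces meet with common slope $h_k'(b_k)=-1$. Hence both lemmas apply. The choice of $b_k$ also gives $f_k\le h_k$ on $(0,S_k]$.

### 5.2. Performance Analysis

**Theorem 3.** *For every $q>0$, this policy satisfies*

$$
\mathrm{ALG}\ge\frac{\beta}{4^{1+1/q}}\cdot\frac{\mathrm{OPT}}{d^{\,\beta}},
\qquad \beta=\frac q{2q+1}.
$$

*Proof.* Compare $b_k$ with $s_k=\rho m_k/(4d)\in(0,S_k]$. By the definition of $V$,

$$
F(\mathbf 0)=\sum_k\big(b_k+h_k(b_k)\big)
\le\sum_k\big(s_k+h_k(s_k)\big)
\le\frac{\rho K}4+\frac{\rho K}{4d}\sum_k\Big(\frac V{c_km_k}\Big)^q
=\frac{\rho K}2 .
$$

Put $\rho_*=(d\,\mathrm{OPT}/V)^\beta\in[1,d^\beta]$ and $\mathbf w=\mathbf x^*/(4\rho_*)$. Suppose that $\rho\le\rho_*$. Then

$$
M(U(\mathbf w))=\frac{\mathrm{OPT}}{4\rho_*}=\frac{\rho_*^{1+1/q}V}{4d}\ge\theta,
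$$

so $F(\mathbf w)\le H(\mathbf w)\le K/4$. Both parts of Lemma 2, followed by Lemma 1, give

$$
|\mathbf x|+H(\mathbf x)\le|\mathbf y|+F(\mathbf y)
\le\frac{F(\mathbf 0)}\rho+F(\mathbf w)+\rho|\mathbf w|
\le\frac K2+\frac K4+\frac K4=K .
$$

Hence $\mathbf x$ is feasible, and the expected utility vector conditional on $\rho$ is $U(\mathbf x)$. Also $H(\mathbf x)\le K$, so (4) gives $M(U(\mathbf x))\ge4^{-1/q}\theta$. By Jensen's inequality,

$$
\mathrm{ALG}\ge\frac{4^{-1/q}}{d^\beta}\int_0^{\rho_*}\frac{\rho^{1+1/q}V}{4d}\,\mathrm d\rho
=\frac{\beta}{4^{1+1/q}}\cdot\frac{\mathrm{OPT}}{d^{\,\beta}}. \qquad ∎
$$

HLW's Theorem 7 states that every policy has competitive ratio $O_q(d^{-q/(2q+1)})$ for this objective. The optimal ratio is therefore $\Theta_q(d^{-q/(2q+1)})$, which settles the first question in their concluding section.

## 6. Conclusion

The square-root guarantee rests on one spending bound. With threshold $\rho$, quotas $b_k$ that an offline vector $\mathbf w$ meets can be met online at cost at most $\sum_k b_k/\rho+\rho|\mathbf w|$. A uniformly random $\rho$ turns this bound into the ratio $1/(4\sqrt d)$, and convex penalties extend it to negative means. We have not determined the best constant in the max-min ratio or the best dependence on $q$ in Theorem 3.

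## Appendix A. The Original Policy of Hu, Li, and Wu

We show that Lemmas 1 and 2 also give the ratio $1/[4(2+\sqrt2)\sqrt d]$ for HLW's Algorithm 1. Its parameters are

$$
L=\min_k c_k\min\{S_k,K/d\},\quad
R=\max\{1,\lceil\log_2(V/L)\rceil\},\quad
\rho_r=2^{(r-1)/2},\quad
W=\sum_{r=1}^R\rho_r .
$$

Agent $r$ uses threshold $\rho_r$ and quotas $b_k=\rho_r^2L/(Wc_k)$. It stops each of its two rules once that rule has spent $B_r=\rho_rK/W$. Apart from these budgets, its greedy rule is ours. Its protection rule picks the least $z_{ik}\ge0$ with $\sum_{j\le i}z_{jk}\ge\sigma_{ik}$, which is our $z_{ik}$. The agent outputs $(y_i+\max_k z_{ik})/2$. The outputs are summed, capped at $1$, and rounded with marginals preserved. The sum is feasible because $\sum_r B_r=K$.

For each $k$, take a vector in $[0,1]^n$ of mass $\min\{S_k,K/d\}$ supported on candidates with attribute $k$. The coordinatewise maximum of these vectors shows that $L\le\mathrm{OPT}$. Since also $\mathrm{OPT}\le V\le2^RL$, some $r$ satisfies $\mathrm{OPT}/2\le\rho_r^2L\le\mathrm{OPT}$.

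For this $r$, the vector $\mathbf w=\mathbf x^*/W$ meets all quotas, and $\sum_k b_k\le\rho_rB_r$. In the run without budgets, Lemma 1 and the telescoping identity in the proof of Lemma 2 give

$$
|\mathbf y|\le B_r,\qquad \sum_{i,k}z_{ik}=F(\mathbf y)\le\rho_r|\mathbf w|\le B_r .
$$

So the budgets never alter this agent's run. Its output gives dimension $k$ utility at least

$$
\frac{c_k}2\Big(\phi_k(\mathbf y)+\sum_i z_{ik}\Big)\ge\frac{c_kb_k}2\ge\frac{\mathrm{OPT}}{4W},
$$

and the capped sum dominates this output. Finally, $V\le dL$ implies $2^R\le2d$, so $W\le\sqrt{2d}/(\sqrt2-1)=(2+\sqrt2)\sqrt d$. ∎

## Appendix B. The Matching Impossibility Bound

This construction is from HLW's Theorem 1. Let $K=1$, $c_k=1$, and $g=\lfloor\sqrt d\rfloor$. Form $g$ blocks of $g$ dimensions each, and let any remaining dimensions duplicate the first dimension.

Instance $j\in\{1,\dots,g\}$ begins with $g$ candidates, one covering each block. Next comes one singleton candidate for each dimension of block $j$. The last candidate covers all the other blocks. Every total equals $2$ in every instance. Putting weight $1/2$ on the $j$th candidate and on the last candidate shows that $\mathrm{OPT}\ge1/2$.

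A policy treats the first $g$ candidates identically in all instances, so for some $j$ it accepts the $j$th with probability at most $1/g$. In instance $j$, it also accepts some singleton with probability at most $1/g$. That singleton's dimension has expected utility at most $2/g$. Hence $\mathrm{ALG}/\mathrm{OPT}\le4/\lfloor\sqrt d\rfloor$. ∎
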